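# Truncated Hankel Determinants: Applications to Tracy–Widom Bounds for Gaussian Matrices of Every Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tracy–Widom laws are used in communications and statistics to approximate the tail of the largest eigenvalue of a Gaussian matrix. We prove that they bound this tail from above, for every matrix size and every threshold. For complex rectangular matrices the usual centering and scaling suffice. For real matrices it suffices to increase both dimensions by one half. For the Gaussian unitary ensemble, the scaled largest eigenvalue moreover increases stochastically with the dimension. The underlying object is the Hankel determinant of a truncated Laguerre weight. The ladder operator method gives a Painlevé V equation for it, which we compare with Painlevé II by a maximum principle. The bounds become equalities as the dimensions grow. They also give the optimal upper tail exponent for the largest eigenvalue of the $\beta$-Laguerre ensemble, for all $\beta\ge1$ and arbitrary aspect ratio.

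## 1 Introduction and Preliminaries

The norm of an $n\times m$ Gaussian matrix $G$ governs several quantities of practical interest. In the complex case, $\|G\|^2$ is the beamforming gain of a multi-antenna channel, and it has the law of the passage time in exponential last passage percolation [13]. In the real case, it is the null statistic of the basic test in principal component analysis [14]. After centering and scaling, it converges to the Tracy–Widom law $F_\beta$, with $\beta=2$ and $\beta=1$ respectively [13, 14].

A limit theorem gives no guarantee at a given size. The problem of finding finite-size inequalities with the Tracy–Widom shape is surveyed by Ledoux [17]. Gaussian concentration [10] misses the correct scale. Aubrun [2], and Ledoux and Rider [18], reached that scale with bounds of the form $Ce^{-t^{3/2}/C}$. More recently, Baslingker, Basu, Bhattacharjee and Krishnapur [5] obtained $\exp(-\frac{2\beta}{3}(1-\varepsilon)t^{3/2})$ for large $n$ and large $t$; see [3, 4] for extensions. For Laguerre ensembles with general $(m,n)$ and $1\le\beta<2$, a range which includes real matrices, this upper bound is left open in [4].

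Asymptotic expansions [7, 19, 20] describe the error of the limit law for large $n$, but do not give inequalities at a specified size. Johnstone's numerical work on the related largest root test [15] suggests that the approximation usually errs on the safe side.

In this paper we show that the limit law is itself a bound. For complex $G$, all $m\ge n\ge1$ and all $t\ge0$,
$$
\mathbb P\Big(\|G\|>\sqrt m+\sqrt n+\frac t2\big(m^{-1/2}+n^{-1/2}\big)^{1/3}\Big)\le 1-F_2(t). \tag{1.1}
$$
For real $G$ the same holds with $F_1$ in place of $F_2$, and with $m+\frac12$, $n+\frac12$ in the threshold. A logarithmic version covers $t<0$. By the limit theorems, the right-hand sides cannot be lowered at any $t$.

Our starting point is the method of Chen and McKay [9]. They write a statistic of $GG^*$ as the Hankel determinant of a perturbed Laguerre weight, obtain a Painlevé V equation from the ladder operators [8], and recover the large $n$ approximation from this exact equation. They then expand the remainder in powers of $1/n$. We determine the *sign* of the remainder instead, for a weight perturbed by truncation.

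The Painlevé equations for truncated weights are due to Tracy and Widom [23]; see [6] for a ladder operator treatment. Our comparison is a nonlinear analogue of Szegő's use of Sturm's theorem to bound the zeros of Hermite and Laguerre polynomials by Airy zeros [21, §6.32].

The rest of this section fixes notation. Section 2 derives the exact equations and three inequalities for their solutions. Section 3 treats complex matrices, and Section 4 treats real matrices and general $\beta\ge1$. Some elementary facts about Painlevé II are proved in the Appendix.

### 1.1 The Tracy–Widom Laws

Let $q$ be the Hastings–McLeod solution [12] of
$$q''=tq+2q^3 .$$
It is positive, $q\sim\mathrm{Ai}(t)$ as $t\to\infty$, and $q^2\sim|t|/2$ as $t\to-\infty$. Put
$$\Sigma(t)=\int_t^\infty q^2=q'^2-tq^2-q^4. \tag{1.2}$$
The Tracy–Widom laws [22, 24] are
$$F_2(t)=\exp\Big(-\int_t^\infty\Sigma\Big),\qquad F_1(t)=\exp\Big(-\frac12\int_t^\infty(\Sigma+q)\Big).$$
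With $W=-\Sigma'=q^2$, equation (1.2) gives the $\sigma$-form of Painlevé II,
$$(\Sigma'')^2=4W(W^2+tW+\Sigma). \tag{1.3}$$

**Lemma 1.**
- *(a) $q(t)\le\frac12e^{-t/2}$ for all $t$.*
- *(b) $\Sigma(t)\ge t^2/5$ for $t\le0$.*
- *(c) $1-F_\beta(t)\le\exp(-\frac{2\beta}3t^{3/2})$ for $t\ge0$ and $\beta=1,2$.*

The proof is in the Appendix. We use the maximum principle in two forms. At an interior maximum of $f-g$ we have $f'=g'$ and $f''\le g''$. At an interior maximum of $f/g$, with $f,g>0$, we have $f''/f\le g''/g$.

### 1.2 Gaussian Matrices and the Truncated Laguerre Weight

Let $m\ge n\ge1$ and $\alpha=m-n$. The entries of $G$ are independent centered Gaussians with $\mathbb E|G_{ij}|^2=1$, circularly symmetric in the complex case. For complex $G$,
$$\mathbb P(\|G\|^2\le x)=\frac{D_n(x)}{D_n(\infty)},\qquad D_n(x)=\det\Big(\int_0^xz^{i+j}w(z)\,dz\Big)_{i,j=0}^{n-1},$$
where $w(z)=z^\alpha e^{-z}$.

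For real $G$, the same probability is $Z_n(x)/Z_n(\infty)$, where $Z_0=1$ and
$$Z_k(x)=\int_{0<\lambda_1<\dots<\lambda_k<x}\Delta(\lambda)\prod_{i=1}^k\omega(\lambda_i)\,d\lambda,\qquad \omega(z)=z^{(\alpha-1)/2}e^{-z/2}.$$
Here $\Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i)$. Note that $z\omega^2=w$.

The Coulomb fluid of either ensemble occupies $[a,b]$, where
$$a=(\sqrt m-\sqrt n)^2,\qquad b=(\sqrt m+\sqrt n)^2 .$$
We write $\Lambda(z)=(z-a)(z-b)$ and
$$\mu=\sqrt b,\qquad c=\tfrac12\big(m^{-1/2}+n^{-1/2}\big)^{1/3},\qquad \gamma=2c/\mu .$$
These satisfy
$$\gamma^{-3}=\tfrac14b(b-a)=b\sqrt{mn},\qquad c^{-3}=\frac{2(b-a)}\mu,\qquad c\mu\ge1. \tag{1.4}$$
The function $V(s)=\Lambda(s^2)/s^2$ is convex on $s>0$, with $V(\mu)=0$ and $V'(\mu)=c^{-3}$. Hence
$$V(s)\ge c^{-3}(s-\mu),\qquad V'(s)\ge c^{-3}\qquad(s\ge\mu). \tag{1.5}$$
Our thresholds are
$$s_{m,n}(t)=\begin{cases}\mu+ct,&t\ge0,\\ \mu\,e^{ct/\mu},&t\le0.\end{cases}$$
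All these definitions make sense for non-integer $m$ and $n$.

## 2 Exact Characterization via the Ladder Operator Method

### 2.1 Compatibility Conditions and the Painlevé V $\sigma$-Form

Let $P_k(z)=z^k+\mathsf p_kz^{k-1}+\cdots$ be the monic orthogonal polynomials for $w$ on $(0,x)$. Their squared norms $h_k$ satisfy $D_n=h_0\cdots h_{n-1}$. Define
$$R_k=\frac{w(x)P_k(x)^2}{h_k},\qquad r=\frac{w(x)P_n(x)P_{n-1}(x)}{h_{n-1}},\qquad \rho=\frac{h_n}{h_{n-1}},$$
and
$$\sigma=x\frac{d}{dx}\log D_n,\qquad v=xr,\qquad y=\sigma+v .$$
The zeros of $P_k$ lie in $(0,x)$, so $r>0$.

**Lemma 2.** *We have $\sigma'=-r$, $\rho=mn-y$, and*
$$(xr')^2=\big(y-(m+n)r\big)^2-4\rho r^2=(y-ar)(y-br)+4r^2y. \tag{2.1}$$
*Furthermore,*
$$0<(m+n)r<y<mn. \tag{2.2}$$

*Proof.* We take $\alpha>0$; the case $\alpha=0$ follows by continuity. Differentiating the orthogonality relations in $x$ gives $(\log h_k)'=R_k$ and $\mathsf p_n'=-r$. In particular $\sigma=x\sum_{k<n}R_k$.

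Integrating $(zP_k^2w)'$ and $(zP_nP_{n-1}w)'$ over $(0,x)$ gives
$$xR_k=2k+1+\alpha-\mathsf p_k+\mathsf p_{k+1},\qquad xr=-\mathsf p_n-\rho .$$
Summing the first relation gives $\sigma=mn+\mathsf p_n$. Thus $\sigma'=-r$ and $\rho=mn-y$. Since $y'=xr'$,
$$\rho(R_n-R_{n-1})=\rho'=-xr'. \tag{2.3}$$

Next let $C_k=\alpha\int_0^xP_kw\,dz/z$. Integrate $(P_k^2w)'$ and $(P_nP_{n-1}w)'$, and use orthogonality to replace one polynomial factor by its value at $0$. The results are
$$P_k(0)C_k=h_k(1+R_k),\qquad P_{n-1}(0)C_n=(r-n)h_{n-1},\qquad P_n(0)C_{n-1}=(r-m)h_{n-1}.$$
For the last one we used that $(P_n(z)-P_n(0))/z$ is monic of degree $n-1$. Multiplying these relations in pairs gives
$$(n-r)(m-r)=\rho(1+R_n)(1+R_{n-1}).$$
This is the ladder operator sum rule, $(S_2')$ in [9], at its double pole $z=0$.

By definition $\rho R_nR_{n-1}=r^2$, so the sum rule reads
$$\rho(R_n+R_{n-1})=y-(m+n)r. \tag{2.4}$$
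Subtracting the square of (2.3) from the square of (2.4) gives (2.1). The bounds (2.2) follow from (2.4) and $\rho>0$. ∎

We also need the behavior at both ends. The substitution $z=x\xi$ shows that $x^{-mn}D_n(x)$ is entire, with positive value and negative derivative at $0$. So $\sigma$ is analytic at $0$, with $\sigma(0)=mn$ and $r(0)>0$. As $x\to\infty$, the coefficients of $P_k$ converge to those of the Laguerre polynomials, whence
$$\sigma\sim r\sim x^{m+n-1}e^{-x}/h_{n-1}(\infty). \tag{2.5}$$

### 2.2 Three Inequalities for the Auxiliary Quantities

A dot denotes $x\,d/dx$, the derivative in $\ell=\log x$. Put
$$\kappa=-\dot r/r,\qquad \eta=\sigma/r,\qquad Y=x+\eta=y/r .$$
Then $\dot\eta=\eta\kappa-x$, $\dot Y=\eta\kappa$, $\dot v=v(1-\kappa)$ and $\dot y=-v\kappa$. Equation (2.1) becomes
$$\kappa^2=\Lambda(Y)+4y. \tag{2.6}$$
The function $\kappa$ is real analytic and not identically zero. We may therefore differentiate (2.6), divide by $\kappa$, and differentiate again:
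$$2\dot\kappa=\Lambda'(Y)\eta-4v,\qquad 2\ddot\kappa=2\eta^2\kappa+\Lambda'(Y)\dot\eta+4v(\kappa-1). \tag{2.7}$$
By (2.2), $\Lambda'(Y)=2(Y-m-n)>0$ and $r<(m+n)/4$.

**Lemma 3.** *For all $x>0$ we have $\kappa\ge0$, $\eta\ge1$ and $\eta\kappa\le x$.*

*Proof.* Suppose $\kappa<0$ on a maximal interval. There $\ddot\kappa<0$ by (2.7). At the left endpoint $\dot\kappa\le0$; this includes the endpoint $x=0$, where $\dot\kappa\to0$. So $\kappa$ decreases and the interval is unbounded. Then $r$ increases for large $x$, contradicting (2.5). Hence $\kappa\ge0$.

The extremal property of the Christoffel function gives
$$\frac{e^{-x}}{\sigma}=\min\Big\{\int_0^1p(\xi)^2\xi^\alpha e^{-x\xi}\,d\xi:\ \deg p<n,\ p(1)=1\Big\}.$$
The right side decreases in $x$. So $\sigma+\sigma'\ge0$, which is $\eta\ge1$.

Finally let $X=d\eta/dx=\eta\kappa/x-1$. Then
$$\dot X=\kappa X+\frac{\eta(\dot\kappa-\kappa)}x,\qquad \frac{d}{d\ell}\big[x(\dot\kappa-\kappa)\big]=x(\ddot\kappa-\kappa). \tag{2.8}$$
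We claim that $\ddot\kappa\ge\kappa$ wherever $X>0$. At such a point $\kappa>\theta:=x/\eta$, and (2.7) gives
$$\ddot\kappa-\kappa\ge\kappa(\eta^2-1)+2v(\kappa-1)\ge\theta\big[\eta^2-1-2r\eta(1-\theta)\big].$$
If $\theta\ge1$, the bracket is nonnegative. If $\theta<1$, we use $2r<Y/2=\eta(1+\theta)/2$. The bracket is then at least
$$\tfrac12\eta^2(1+\theta^2)-1\ge\tfrac14Y^2-1\ge0,$$
since $Y>m+n\ge2$. This proves the claim.

Suppose now that $X>0$ on a maximal interval. At its left endpoint $x(\dot\kappa-\kappa)\ge0$: at a positive endpoint this follows from $X=0$ and $\dot X\ge0$, and at $x=0$ the expression tends to $0$. By the claim and (2.8), $\dot\kappa\ge\kappa$ throughout the interval, so $X$ is nondecreasing there. The interval is therefore unbounded and $\eta\to\infty$. But $\eta\to1$ by (2.5). Hence $X\le0$. ∎

## 3 Comparison with Painlevé II

### 3.1 Painlevé IV and the Gaussian Unitary Ensemble

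The mechanism is clearest for the $n\times n$ Gaussian unitary ensemble, with density proportional to $e^{-\operatorname{tr}H^2/2}$. Let $X_n=n^{1/6}(\lambda_{\max}-2\sqrt n)$.

**Theorem 1.** *For all $n\ge1$ and $t\in\mathbb R$,*
$$\mathbb P(X_n>t)\le\mathbb P(X_{n+1}>t)\le1-F_2(t).$$

*Proof.* In this proof only, let $\sigma(x)=\frac d{dx}\log\mathbb P(\lambda_{\max}\le x)$ and $r=-\sigma'$. We first show that
$$r'^2=(\sigma+xr)^2-4(n-r)r^2,\qquad r'\le0,\qquad \sigma+xr\ge0,\qquad r\le n. \tag{3.1}$$

Let $m\to\infty$ with $n$ fixed. The rescaled weight $w(m+\sqrt m\,\xi)/w(m)$ tends to $e^{-\xi^2/2}$, locally uniformly with all derivatives and with uniformly exponential tails. So the normalized Hankel determinants converge, together with their derivatives in the endpoint. Mark the quantities of Section 2, evaluated at $m+\sqrt m\,x$, with a subscript $L$. Then
$$r_L\to r,\qquad \sqrt m\,r_L'\to r',\qquad \frac{y_L-(m+n)r_L}{\sqrt m}\to\sigma+xr,\qquad \frac{\rho_L}m\to n-r .$$
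Now (3.1) follows from Lemmas 2 and 3.

Translating the integration variables by $x$ also gives
$$\sigma(x)=-\mathbb E[\operatorname{tr}H\mid\lambda_{\max}\le x]\ge-nx. \tag{3.2}$$

Put $S_n(t)=\frac d{dt}\log\mathbb P(X_n\le t)$, $W_n=-S_n'$, $\Xi_n=S_n+tW_n$ and $\varepsilon_n=n^{-2/3}$. In these variables (3.1) gives
$$(S_n'')^2=4W_n(W_n^2+\Xi_n)+\varepsilon_n\Xi_n^2,\qquad S_n''\ge0,\qquad 2W_n+\varepsilon_n\Xi_n\ge0. \tag{3.3}$$
Thus the finite $n$ equation differs from (1.3) by a perfect square.

Let $N=n+1$. The difference $S_n-S_N$ tends to $0$ as $t\to\infty$. By $r\le n$ and (3.2), $S_n(t)=n^{2/3}|t|+O(1)$ as $t\to-\infty$, so the difference tends to $-\infty$ there.

If the difference were positive somewhere, it would have a positive interior maximum. At that point
$$W_n=W_N=:W,\qquad \Xi_n>\Xi_N,\qquad 0\le S_n''\le S_N''.$$
By the last inequality in (3.3), $\Xi\mapsto4W\Xi+\varepsilon_N\Xi^2$ is strictly increasing on $[\Xi_N,\infty)$. Since $\varepsilon_n>\varepsilon_N$, (3.3) gives $(S_n'')^2>(S_N'')^2$, a contradiction.

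Hence $S_n\le S_{n+1}$. Integration over $(t,\infty)$ gives the first inequality of the theorem. The second follows because $X_n$ converges in law to $F_2$ [22]. ∎

**Remark 1.** The mean of $F_2$ is $-1.771\ldots$. Hence $\mathbb E\lambda_{\max}\le2\sqrt n-1.77\,n^{-1/6}$ for every $n$, and $\mathbb E\lambda_{\max}/\sqrt n$ increases with $n$.

### 3.2 Painlevé V and Complex Rectangular Matrices

**Theorem 2.** *For complex $G$, all $m\ge n\ge1$ and all $t\in\mathbb R$,*
$$\mathbb P\big(\|G\|>s_{m,n}(t)\big)\le1-F_2(t).$$

It suffices to prove
$$\frac d{dt}\log\mathbb P\big(\|G\|\le s_{m,n}(t)\big)\le\Sigma(t) \tag{3.4}$$
and integrate over $(t,\infty)$. We treat the two signs of $t$ in turn. Write $C=(xr')^2$ for the quantity in (2.1).

#### 3.2.1 Below the Edge

Define $g$ on $(-3b/2,3b)$ by the projective change of variables
$$j=\frac{x+2b}{3b},\qquad \tau=\frac{x-b}j,\qquad \sigma(x)=j\,g(\tau).$$
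Let $\varrho=-g'$ and $\Xi=g+\tau\varrho$. Direct differentiation gives
$$g''=j^3\sigma'',\qquad \Xi=y-br,\qquad \varrho=r+\frac\Xi{3b}.$$
We have $\sigma''\ge0$ by Lemma 3, and $j^3\ge x/b$ by the arithmetic–geometric mean inequality. Hence $g''\ge0$ and $b^2g''^2\ge C$.

Since $C=\Xi\big(\Xi+(b-a)r\big)+4r^2(br+\Xi)$, we find
$$C-4b\varrho^3-(b-a)\varrho\,\Xi=\Xi^2\Big[1-\frac{b-a}{3b}-\frac{4r}{3b}-\frac{4\Xi}{27b^2}\Big].$$
By (2.2), $r\le b/4$ and $\Xi\le mn\le b^2/16$. The bracket is therefore at least $\frac13-\frac1{108}>0$, and
$$b^2g''^2\ge4b\varrho^3+(b-a)\varrho\,(g+\tau\varrho). \tag{3.5}$$
By (1.3) and (1.4), the function $\hat g(\tau)=\gamma^{-1}\Sigma\big(\tau/(b\gamma)\big)$ satisfies (3.5) with equality.

As $\tau\to3b$ we have $g\to0$. As $\tau\to-3b/2$ we have $g\to\frac32mn$, while Lemma 1(b) gives
$$\hat g(-3b/2)\ge\tfrac9{20}\gamma^{-3}\ge\tfrac95mn .$$
At a positive interior maximum of $g-\hat g$, the two functions would share the same $\varrho>0$. Then (3.5) would give $g''>|\hat g''|$, which is impossible. Hence $g\le\hat g$.

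For $x\le b$ we have $j\le1$ and $\tau\ge b\log(x/b)$. As $\Sigma$ decreases,
$$\gamma\,\sigma(x)\le\Sigma\big(\gamma^{-1}\log(x/b)\big)\qquad(0<x\le b). \tag{3.6}$$
Since $s_{m,n}(t)^2=be^{\gamma t}$ for $t\le0$, this is (3.4) for $t\le0$.

#### 3.2.2 Above the Edge

Let $x=s^2$ with $s\ge\mu$, and let primes now denote $d/ds$. Put
$$S=(\log D_n)'=2\sigma/s,\qquad W=-S',\qquad \xi=S/s .$$
Then $4r=W-\x i$ and $4y=x(W+\xi)$. With $\sigma''\ge0$ fixing the sign of the root, (2.1) becomes
$$S''=\frac{W+\xi}s+2\sqrt K,$$
where
$$K=\frac{16C}x=VW^2+V'WS+\Big(1+\frac ax\Big)\Big(1+\frac bx\Big)S^2+(W-\xi)^2(W+\xi).$$

Let $t=(s-\mu)/c$ and $\hat S=c^{-1}\Sigma(t)$. By (3.6), $S\le\hat S$ at $s=\mu$, and both functions vanish at infinity. Suppose $S-\hat S$ has a positive interior maximum. There $W=c^{-2}q(t)^2$, and by (1.3)
$$|\hat S''|=2\sqrt{\hat K},\qquad \hat K=W^3+c^{-3}\big((s-\mu)W^2+W\hat S\big)\ge W^3 .$$
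Since $q(t)\le\frac12$ for $t\ge0$, (1.4) gives $W/x\le\frac14$ and $W^{3/2}\le s/4$.

We now use (1.5), the inequality $S>\hat S$, and $(W-\xi)^2(W+\xi)\ge W^3-W^2\xi-W\xi^2$. They give
$$K\ge\hat K+\frac34S^2-\frac{W^2S}s\ge\hat K-\frac{W^4}{3x}.$$
Consequently
$$2\sqrt{\hat K}-2\sqrt K\le\frac{2W^4}{3x\sqrt{\hat K}}\le\frac{2W^{5/2}}{3x}<\frac Ws .$$
So $S''>\hat S''$ at the maximum, a contradiction. Hence $S\le\hat S$ on $[\mu,\infty)$, which is (3.4) for $t\ge0$. This proves Theorem 2. ∎

## 4 Beyond the Complex Case

**Theorem 3.** *For real $G$, all $m\ge n\ge1$ and all $t\in\mathbb R$,*
$$\mathbb P\big(\|G\|>s_{m+1/2,\,n+1/2}(t)\big)\le1-F_1(t).$$

The proof has two parts. We first bound the real distribution by the auxiliary quantities of Section 2, and then compare $\sqrt v$ with $q$.

### 4.1 Reduction to the Hankel Determinant

The next lemma is a finite $n$ counterpart of $(\log F_1)'=\frac12(\Sigma+q)$. The identities in its proof are of the type found in [1, 25], and we derive them directly.

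**Lemma 4.** *For all $x>0$,*
$$x\frac d{dx}\log Z_n\le\frac12\big(\sigma+\sqrt v\big).$$

*Proof.* Keep $\alpha$ fixed. Put $\zeta_k=Z_{k+1}/Z_k$, $e_k=x\omega(x)P_k(x)$ and $\sigma_k=x\sum_{i<k}R_i$. Let $\Pi_k(z)$ be the average of $\prod_{i\le k}(z-\lambda_i)$ under the probability measure with normalization $Z_k$. It is monic of degree $k$.

Let $f$ be a polynomial of degree at most $k$, with coefficient $f_k$ of $z^k$, and let $H=z\omega f$. We claim that
$$2\int_0^xf\,\Pi_k\,w\,dz=\zeta_kH(x)+\tfrac12f_k\,\zeta_k\zeta_{k+1}. \tag{4.1}$$
The function $\tilde f=H'/\omega$ is a polynomial of degree at most $k+1$, with coefficient $-f_k/2$ of $z^{k+1}$. Hence
$$\int_{0<\lambda_1<\dots<\lambda_{k+2}<x}\det\big[1,\lambda_i,\dots,\lambda_i^k,\tilde f(\lambda_i)\big]\prod_i\omega(\lambda_i)\,d\lambda=-\tfrac12f_kZ_{k+2}.$$

Alternatively, expand the determinant along its last column. In each term, integrate the distinguished variable between its neighbors, and call the remaining points $\nu_1<\dots<\nu_{k+1}$. Since $H(0)=0$, the sum of the terms is $\Delta(\nu)\prod\omega(\nu_i)$ times
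$$H(x)-2\sum_{i=1}^{k+1}(-1)^{k+1-i}H(\nu_i).$$
Now $(-1)^{k+1-i}\Delta(\nu)=\Delta(\nu\setminus\nu_i)\prod_{l\ne i}(\nu_i-\nu_l)$. The integral therefore equals $H(x)Z_{k+1}-2Z_k\int_0^xH\,\Pi_k\,\omega\,dz$, which proves (4.1).

Taking $f=P_i$ with $i<k$, and then $f=P_k$, we obtain
$$\Pi_k=P_k+\frac{\zeta_k}2\sum_{i<k}\frac{e_iP_i}{h_i},\qquad 2h_k=\zeta_ke_k+\tfrac12\zeta_k\zeta_{k+1}. \tag{4.2}$$
We have $Z_{k+1}'=\omega(x)\Pi_k(x)Z_k$ and $e_i^2=xh_iR_i$. So the first relation in (4.2) gives
$$x(\log Z_{k+1})'=\frac{\sigma_k}2+\frac{e_k}{\zeta_k}.$$
Apply this with $k=n$ and with $k=n-1$. In the second case use $\sigma_n-\sigma_{n-1}=e_{n-1}^2/h_{n-1}$ and the second relation in (4.2). The results are
$$\tilde T:=x(\log Z_{n+1})'-\frac\sigma2=\frac{e_n}{\zeta_n},\qquad T:=x(\log Z_n)'-\frac\sigma2=\frac{e_{n-1}\zeta_n}{4h_{n-1}}.$$
Both are positive, and $T\tilde T=v/4$. It remains to show $T\le\tilde T$, that is, that $\zeta_n$ is nondecreasing.

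Integrating out the lowest of $n+1$ points gives
$$\zeta_n(x)=\mathbb E[\varphi\mid\lambda_n\le x],\qquad \varphi(\lambda)=\int_0^{\lambda_1}\prod_{i=1}^n(\lambda_i-z)\,\omega(z)\,dz,$$
where the expectation is over the $n$ ordered real eigenvalues. The function $\varphi$ increases in each coordinate.

For $x<x'$, the density of these eigenvalues given $\lambda_n\le x'$ is a product of one-variable factors and of the totally positive kernels $(\lambda_l-\lambda_i)_+$. It is therefore log-supermodular. By the FKG inequality for such densities [16], the increasing function $\varphi$ is negatively correlated with the decreasing event $\{\lambda_n\le x\}$. Thus $\zeta_n(x)\le\zeta_n(x')$. ∎

### 4.2 Comparison with the Hastings–McLeod Solution

A star marks the quantities of Section 1.2 evaluated at $(m+\frac12,n+\frac12)$. Since $a_*+b_*=a+b+2$ and $a_*b_*=ab$,
$$\Lambda(z)=\Lambda_*(z)+2z .$$
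From (2.6) and (2.7), $u=\sqrt r$ satisfies
$$\frac{4\ddot u}u=\kappa^2-2\dot\kappa=\Lambda(x)-\eta^2+8v+4\sigma. \tag{4.3}$$
If $Y>b_*$, then (2.6) gives $\kappa^2>2Y>2x$. Together with $\eta\kappa\le x$, this shows that
$$Y>b_*\quad\Longrightarrow\quad\eta^2<x/2. \tag{4.4}$$

**Lemma 5.** *For all $x>0$,*
$$\sqrt{v(x)}\le\gamma_*^{-1}q\big(\gamma_*^{-1}\log(x/b_*)\big).$$

*Proof.* Let $U=\sqrt v=\sqrt x\,u$. By (4.3),
$$\frac{4\ddot U}U=\Lambda_*(x)+\big[2x+1-\eta^2-2\kappa\big]+8U^2+4\sigma .$$
We claim that the bracket is at least $-(x-b_*)^2$.

If $Y\le b_*$, then $\eta^2\le(x-b_*)^2$, while $\kappa\le x$ by Lemma 3. If $Y>b_*$, then (4.4) gives $\eta(\eta+1)\le2\eta^2<x$, and so
$$\eta^2+2\kappa\le\eta^2+\frac{2x}\eta=2x+1-(\eta-1)\Big(\frac{2x}\eta-\eta-1\Big)\le2x+1 .$$
This proves the claim.

Next,
$$\Lambda_*(x)-(x-b_*)^2=(b_*-a_*)(x-b_*)\ge4\gamma_*^{-3}\log(x/b_*).$$
It follows that
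$$\ddot U/U\ge\gamma_*^{-3}\log(x/b_*)+2U^2. \tag{4.5}$$
Let $Q$ be the right-hand side in the statement of the lemma. It satisfies (4.5) with equality. Also $U/Q\to0$ as $x\to0$ and, by (2.5), as $x\to\infty$. At a maximum of $U/Q$ exceeding $1$, (4.5) would give $\ddot U/U>\ddot Q/Q$, which is impossible. ∎

**Lemma 6.** *For $s=\sqrt x\ge\mu_*$ and $t=(s-\mu_*)/c_*$,*
$$\tilde U:=\big(4rs/\mu_*\big)^{1/2}\le\tilde Q:=c_*^{-1}q(t).$$

*Proof.* Primes denote $d/ds$. Since $\tilde U$ is a constant multiple of $x^{1/4}u$, (4.3) gives
$$x\,\tilde U''/\tilde U=\Lambda(x)-\eta^2+8v+4\sigma-\tfrac14 .$$
Here $Y>x\ge b_*\ge6$. So (4.4) and (1.5) yield
$$\frac{\tilde U''}{\tilde U}\ge c_*^{-3}(s-\mu_*)+\frac{35}{24}+\frac{2\mu_*}s\tilde U^2,\qquad\text{whereas}\qquad \frac{\tilde Q''}{\tilde Q}=c_*^{-3}(s-\mu_*)+2\tilde Q^2 .$$

The ratio $\tilde U/\tilde Q$ is at most $1$ at $s=\mu_*$ by Lemma 5, and it tends to $0$ at infinity. At an interior maximum exceeding $1$ we would have
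$$0\ge\frac{\tilde U''}{\tilde U}-\frac{\tilde Q''}{\tilde Q}\ge\frac{35}{24}-2\tilde Q^2\,\frac{s-\mu_*}{s}\ge\frac{35}{24}-\frac{2tq(t)^2}{c_*\mu_*}.$$
This is false, because $c_*\mu_*\ge1$ and $tq(t)^2\le\frac14te^{-t}<\frac14$. ∎

*Proof of Theorem 3.* Let $x=s_{m+1/2,\,n+1/2}(t)^2$.

For $t\le0$ we have $t=\gamma_*^{-1}\log(x/b_*)$. Since $\sigma=\int_\ell^\infty v\,d\ell$, Lemma 5 gives $\gamma_*\sigma\le\Sigma(t)$. By Lemma 4,
$$\frac d{dt}\log Z_n\le\frac{\gamma_*}2\big(\sigma+\sqrt v\big)\le\frac12\big(\Sigma(t)+q(t)\big).$$

For $t\ge0$, put $s=\sqrt x$. Lemma 6 gives
$$\frac{2\sigma}s=\frac{\mu_*}s\int_s^\infty\tilde U^2\le\frac{\Sigma(t)}{c_*},\qquad \frac{2\sqrt v}s=2\sqrt r\le\frac{q(t)}{c_*}.$$
By Lemma 4 again,
$$\frac d{dt}\log Z_n\le\frac{c_*}s\big(\sigma+\sqrt v\big)\le\frac12\big(\Sigma(t)+q(t)\big).$$
In both cases the right-hand side is $(\log F_1)'(t)$. Integration over $(t,\infty)$ completes the proof. ∎

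### 4.3 Some Consequences

**Remark 2.** By Lemma 1(c), the probabilities in Theorems 2 and 3 are at most $\exp(-\frac{2\beta}3t^{3/2})$ for all $t\ge0$ and all $(m,n)$, with $\beta=2$ and $\beta=1$ respectively. By Johansson's identity [13], Theorem 2 also bounds the exponential last passage time on every $m\times n$ rectangle.

**Remark 3.** Suppose $F_1(t_p)=1-p$. Consider the test of the identity covariance which rejects when $\|G\|>s_{m+1/2,\,n+1/2}(t_p)$. By Theorem 3, its size is at most $p$ for every sample size and every dimension.

**Corollary 1.** *For the $n\times n$ Gaussian orthogonal ensemble, with density proportional to $e^{-\operatorname{tr}H^2/4}$, and with $\nu=n+\frac12$,*
$$\mathbb P\big(\lambda_{\max}>2\sqrt\nu+t\nu^{-1/6}\big)\le1-F_1(t)\qquad(t\in\mathbb R).$$

*Proof.* Let $m\to\infty$ in Theorem 3. The matrix $(GG^T-mI)/\sqrt m$ converges in law to this ensemble. The corresponding threshold $(s_{m+1/2,\,n+1/2}(t)^2-m)/\sqrt m$ converges to $2\sqrt\nu+t\nu^{-1/6}$. ∎

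Finally, consider the $\beta$-Laguerre ensemble, with density proportional to
$$|\Delta(\lambda)|^\beta\prod_{i=1}^n\lambda_i^{\beta(m-n+1)/2-1}e^{-\beta\lambda_i/2}.$$
We reach it by comparing bidiagonal models, a device also used in [5].

**Corollary 2.** *Let $\beta\ge1$, $m\ge n\ge1$, and suppose $t_1:=\beta^{2/3}t-3(\beta n)^{-1/3}\ge0$. Then*
$$\mathbb P\big(\sqrt{\lambda_{\max}}>\mu+ct\big)\le1-F_1(t_1)\le\exp\big(-\tfrac23t_1^{3/2}\big).$$

*Proof.* By [11], $\sqrt{\beta\lambda_{\max}}$ is distributed as the norm of a bidiagonal matrix with independent entries. These are $\chi_{\beta(m-i)}$ for $0\le i<n$ and $\chi_{\beta(n-i)}$ for $1\le i<n$.

Let $M=\lceil\beta m\rceil$ and $N=\lceil\beta n\rceil$. Since $\beta\ge1$, we have $\beta(m-i)\le M-i$ and $\beta(n-i)\le N-i$. The matrix can thus be coupled to lie entrywise below a corner of the model with parameters $(1,M,N)$. As the entries are nonnegative, $\sqrt{\beta\lambda_{\max}}$ is stochastically dominated by the norm of a real $N\times M$ Gaussian matrix.

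Moreover, $c^2\le\frac12n^{-1/3}$, and so
$$s_{M+1/2,\,N+1/2}(t_1)\le\sqrt\beta\,\mu+6\beta^{-1/2}c^3+\beta^{-1/6}c\,t_1\le\sqrt\beta\,(\mu+ct).$$
Theorem 3 and Lemma 1(c) give the result. ∎

In particular, for $t$ large and $t/n^{2/3}$ small, uniformly in $m\ge n$,
$$\mathbb P\big(\lambda_{\max}>b+2\mu ct\big)\le\exp\Big(-\frac{2\beta}3(1-\varepsilon)t^{3/2}\Big).$$
For the largest eigenvalue, this supplies the range $1\le\beta<2$ left open in [4].

## 5 Concluding Remarks

We have used the exact Painlevé equation of a Hankel determinant to obtain inequalities at fixed matrix size. For the Gaussian unitary ensemble, the equation differs from its limit by a perfect square, which gives monotone convergence. For rectangular matrices, a change of variables or a half-unit shift of the dimensions gives the remainder a sign. Real matrices are reached through Lemma 4.

Two questions remain. The centering which is accurate to second order for real matrices uses $m-\frac12$ and $n-\frac12$ [20], and we do not know the smallest shift for which Theorem 3 holds. For $\beta\ne1,2$, Corollary 2 gives the optimal exponent, but not a bound by $F_\beta$ itself.

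## Appendix: Some Relevant Properties of Painlevé II

We prove Lemma 1.

(a) Let $f=\frac12e^{-t/2}$. The ratio $q/f$ tends to $0$ at both ends of the line. At a maximum exceeding $1$ we would have
$$\tfrac14=f''/f\ge q''/q=t+2q^2>t+\tfrac12e^{-t}\ge1-\log2>\tfrac14,$$
which is absurd.

(b) The function $\Sigma-t^2/5$ is positive at $0$. It is also positive near $-\infty$, where $\Sigma\sim t^2/4$. At a negative interior minimum we would have $W=2|t|/5$, and (1.2) would give
$$q'^2=W^2+tW+\Sigma<t^2\Big(\frac4{25}-\frac25+\frac15\Big)<0,$$
a contradiction.

(c) On $[0,\infty)$ the function $q$ is positive, convex and tends to $0$, so $q'<0$. By (1.2), $q'\le-\sqrt t\,q$ there. Hence, for $t,s\ge0$,
$$q(t+s)\le q(s)\,e^{-\frac23t^{3/2}}.$$
By (a), $\int_0^\infty q\le1$ and $\int_0^\infty s\,q(s)^2\,ds\le\frac14$. Therefore
$$-\log F_2(t)\le\tfrac14e^{-\frac43t^{3/2}},\qquad -\log F_1(t)\le\tfrac58e^{-\frac23t^{3/2}}.$$
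The claim follows from $1-F\le-\log F$. ∎

## References

[1] M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke, Classical skew orthogonal polynomials and random matrices, *J. Stat. Phys.* 99 (2000).

[2] G. Aubrun, A sharp small deviation inequality for the largest eigenvalue of a random matrix, *Séminaire de Probabilités XXXVIII*, Springer, 2005.

[3] Z. Bao and R. Xu, Secular dynamics and the LFL for $\beta$ corner process, arXiv:2611.15096.

[4] J. Baslingker, Optimal upper tail estimates for the edge eigenvalues of $\beta$-ensembles, arXiv:2610.11239.

[5] J. Baslingker, R. Basu, S. Bhattacharjee and M. Krishnapur, Optimal tail estimates in $\beta$-ensembles and applications to last passage percolation, *Probab. Math. Phys.* 6 (2025).

[6] E. Basor and Y. Chen, Painlevé V and the distribution function of a discontinuous linear statistic in the Laguerre unitary ensembles, *J. Phys. A* 42 (2009).

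[7] F. Bornemann, Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge, arXiv:2403.07628.

[8] Y. Chen and M. E. H. Ismail, Ladder operators and differential equations for orthogonal polynomials, *J. Phys. A* 30 (1997).

[9] Y. Chen and M. McKay, Perturbed Hankel determinants: applications to the information theory of MIMO wireless communications, arXiv:1007.0496.

[10] K. R. Davidson and S. J. Szarek, Local operator theory, random matrices and Banach spaces, *Handbook of the Geometry of Banach Spaces*, Vol. I, 2001.

[11] I. Dumitriu and A. Edelman, Matrix models for beta ensembles, *J. Math. Phys.* 43 (2002).

[12] S. P. Hastings and J. B. McLeod, A boundary value problem associated with the second Painlevé transcendent and the Korteweg–de Vries equation, *Arch. Rational Mech. Anal.* 73 (1980).

[13] K. Johansson, Shape fluctuations and random matrices, *Comm. Math. Phys.* 209 (2000).

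[14] I. M. Johnstone, On the distribution of the largest eigenvalue in principal components analysis, *Ann. Statist.* 29 (2001).

[15] I. M. Johnstone, Approximate null distribution of the largest root in multivariate analysis, *Ann. Appl. Stat.* 3 (2009).

[16] S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, *J. Multivariate Anal.* 10 (1980).

[17] M. Ledoux, Deviation inequalities on largest eigenvalues, *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1910, Springer, 2007.

[18] M. Ledoux and B. Rider, Small deviations for beta ensembles, *Electron. J. Probab.* 15 (2010).

[19] J. Liu, Q. Mao and L. Zhang, Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles, arXiv:2609.39169.

[20] Z. Ma, Accuracy of the Tracy–Widom limits for the extreme eigenvalues in white Wishart matrices, *Bernoulli* 18 (2012).

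[21] G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.

[22] C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, *Comm. Math. Phys.* 159 (1994).

[23] C. A. Tracy and H. Widom, Fredholm determinants, differential equations and matrix models, *Comm. Math. Phys.* 163 (1994).

[24] C. A. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles, *Comm. Math. Phys.* 177 (1996).

[25] H. Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, *J. Stat. Phys.* 94 (1999).
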